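# A short proof of the Bruggeman–Motohashi formulas over the Gaussian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bruggeman–Motohashi spectral formula for the fourth moment of the Dedekind zeta function of $\mathbb Q(i)$, for the full original class of weights. Beyond standard spectral theory, it uses essentially only Fourier and Mellin analysis on $\mathbb C$. One further section proves their sum formula for Kloosterman sums under its original hypotheses.

## 1. Introduction

Motohashi [Mo1] expressed the fourth moment of the Riemann zeta function through cubes of central $L$-values. Bruggeman and Motohashi [BM, Theorem 14.1] proved the analogue for $\mathbb Q(i)$, by means of a new sum formula for Kloosterman sums [BM, Theorem 13.1]. These are Theorems A and B below.

**Previous proofs.** The proof in [BM] takes seventy pages. It first obtains a sum formula in the opposite direction, using Jacquet and Goodman–Wallach operators and a Lebedev transform in every $K$-type. It then inverts a Bessel transform.

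It was suggested in [BM, §15] and [Mo2] that the method of Cogdell and Piatetski-Shapiro [CPS] should be simpler. Qi [Q1] carried this out, and his is the simplest earlier proof of the sum formula known to us. It relies on the kernel formula of [Q2] and covers compactly supported test functions. The test function needed for the fourth moment is not compactly supported. Qi [Q3] later evaluated the transform in Theorem A in hypergeometric terms.

Nelson [Ne], Wu [Wu] and Yang [Ya] prove formulas of Motohashi type over all number fields by adelic methods. Their weights come from local test data. To deduce Theorem A one must also realize the prescribed weight, compute its transform, and collect the degenerate terms. For other proofs over $\mathbb Q$, see [BM2, BHKM].

**What is new.** The theorems are those of [BM]. Our contribution is a complete short proof, resting on three simplifications.

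1. The required bound for the spectral measure follows directly from Parseval's identity for one bump function (Lemma 3). In [BM] it needs both the opposite sum formula and a new integral representation of the Bessel kernel. This lemma takes the method of [CPS] beyond compact support.
2. The sum formula is proved and applied in Mellin form, with Tate's gamma factor as the only special function. The proof of Theorem A uses no Bessel functions, no computation with $K$-types, no Bessel inversion and no Weil bound.
3. The weight is treated as a Schwartz function of $(ad-bc)/ad$. This replaces the explicit Mellin analysis in [BM, §2]. The dual weight is a single integral over a vertical line, and its poles never have to be located.

We keep the four-variable continuation of [Mo1] and the dissection by $ad-bc$ of [BM]. The product test function in Proposition 4 comes from [CPS, Q1]. Lemmas 1 and 2 belong to Hecke–Jacquet–Langlands theory [JL], and we include their proofs. No lemma of [BM] is used. References to [BM] follow the arXiv version.

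## 2. Standard facts and the theorems

### 2.1. Characters of $\mathbb C^\times$

Let $\mathcal O=\mathbb Z[i]$. Sums over $\mathcal O$ omit $0$, except for sums over residue classes. Sums over $(\ell)$ run over ideals. Let $dx$ be Lebesgue measure on $\mathbb C$, and put
$$d^\times x=|x|^{-2}dx,\qquad \psi(x)=e^{2\pi i\operatorname{Re}x},\qquad \hat v(y)=\int v(x)\psi(xy)\,dx .$$

For $w=(s,q)\in\mathbb C\times\mathbb Z$ write
$$[x]^w=|x|^{2s}(x/|x|)^q,\qquad \operatorname{Re}w=\operatorname{Re}s,\qquad \langle w\rangle=1+|s|+|q|.$$
We identify $s\in\mathbb C$ with $(s,0)$. Put $e=(\frac12,1)$ and $\bar e=(\frac12,-1)$, so that $[x]^e=x$ and $[x]^{\bar e}=\bar x$. The Mellin transform and its inverse are
$$\tilde F(w)=\int F(y)[y]^w\,d^\times y,\qquad F(y)=\int_{(\sigma)}\tilde F(w)[y]^{-w}dw,$$
where
$$\int_{(\sigma)}dw=\frac1{2\pi^2i}\sum_{q\in\mathbb Z}\int_{\operatorname{Re}s=\sigma}ds .$$
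Moving the line to the left across a pole adds $1/\pi$ times the residue in $s$.

Tate's gamma factor is
$$\gamma(w)=i^q\pi^{1-2s}\frac{\Gamma(s+q/2)}{\Gamma(1-s+q/2)}.$$
It is even in $q$ and holomorphic for $\operatorname{Re}w>0$. The reflection, recurrence and Stirling formulas give
$$\gamma(w)\gamma(1-w)=[-1]^w,\quad \gamma(w+e)=\tfrac i\pi(s+\tfrac q2)\gamma(w),\quad \gamma(w)\ll\langle w\rangle^{2\operatorname{Re}w-1},\tag{1}$$
the last for $\operatorname{Re}w$ in a compact subset of $(0,\infty)$. We abbreviate $\gamma_\mu(w)=\gamma(w+\mu)\gamma(w-\mu)$.

We use two classical functional equations. The local one [Ta] is
$$\tilde{\hat v}(w)=\gamma(w)\tilde v(1-w)\qquad(\operatorname{Re}w=\tfrac12).\tag{2}$$
It holds for Schwartz $v$, and hence for $v\in L^2(\mathbb C)$ by Plancherel.

The global one is Poisson summation in Mellin form [We, Ch. VIII]. The series $Z_c(w,a)=\sum_{n\equiv a\,(c)}[n]^{-w}$ continues meromorphically. Its only pole is simple, at $w=1$, with residue $\pi|c|^{-2}$, and
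$$Z_c(w,a)=[c]^{-w}\gamma(1-w)\sum_r\psi(-ra/c)[r]^{w-1}\qquad(\operatorname{Re}w<0).\tag{3}$$
By Phragmén–Lindelöf it is polynomially bounded in $|c|\langle w\rangle$ in vertical strips, away from the pole.

Put $\zeta(w)=\frac14Z_1(w,0)$. This vanishes identically unless $4\mid q$. On $\mathbb C$ it is the Dedekind zeta function of $\mathbb Q(i)$, which has residue $\pi/4$ at $1$ and no zero on $\operatorname{Re}s=1$.

### 2.2. Principal series

Let $G=\mathrm{PGL}_2(\mathbb C)=\mathrm{PSL}_2(\mathbb C)$, $\varGamma=\mathrm{PSL}_2(\mathcal O)$, $K=\mathrm{PSU}(2)$, and
$$\mathrm n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \mathrm a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
As in [BM], $d\mathrm g=r^{-3}dx\,dr\,dk$ for $\mathrm g=\mathrm n(x)\mathrm a(r)k$, and $K$ has mass one.

For $\nu\in i\mathbb R$ and $p\in\mathbb Z$ put $\mu=(\nu/2,-p)$. The principal series $I(\mu)$ consists of the functions with $\varphi(\mathrm n(x)\mathrm a(y)\mathrm g)=[y]^{1/2+\mu}\varphi(\mathrm g)$. It carries the norm of $L^2(K)$ and the action $R$ by right translation. Put
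$$v(x)=\varphi(\omega\mathrm n(x)),\qquad W_\varphi(y)=[y]^{1/2-\mu}\hat v(-y).$$
The usual change from $K$ to the big cell has constant $\int(1+|x|^2)^{-2}dx=\pi$. Hence
$$\|W_\varphi\|^2_{L^2(d^\times y)}=\|v\|_2^2=\pi\|\varphi\|^2,\qquad d\mathrm g=\frac{du\,d^\times y\,du'}{2\pi^2|y|^2}\tag{4}$$
for $\mathrm g=\mathrm n(u)\mathrm a(y)\omega\mathrm n(u')$. Thus $\varphi\mapsto W_\varphi$ identifies $I(\mu)$ with $L^2(\mathbb C^\times)$.

For $ad-bc=1$ and $c\neq0$ we have
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=\mathrm n(a/c)\,\mathrm a(c^{-2})\,\omega\,\mathrm n(d/c).\tag{5}$$
It follows that a matrix $\mathrm g$ of determinant one acts by
$$R(\mathrm g)v(x)=[a+cx]^{-1-2\mu}\,v\Big(\frac{b+dx}{a+cx}\Big).\tag{6}$$
In particular,
$$R(\mathrm n(u))W(y)=\psi(uy)W(y),\qquad R(\mathrm a(y'))W(y)=W(yy').\tag{7}$$

For smooth $\varphi$, the first derivatives of $v$ are $O(|x|^{-3})$ at infinity. So the integral for $W_\varphi(y)$, which is the Jacquet integral, converges after one integration by parts. It is continuous in $y\neq0$ and in the smooth vector $\varphi$.

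### 2.3. Spectral theory

We use the standard spectral and Hecke theory of $\varGamma\backslash G$ [La, JL, EGM], as [BM] does. The letter $V$ runs over two families. Each $V$ has a parameter $\mu=\mu_V$ and an intertwining map $\iota_V$ from the $K$-finite vectors of $I(\mu)$ to automorphic forms.

* *Cuspidal $V$.* These are the Hecke-invariant irreducible cuspidal subspaces, and $\iota_V$ is an isometry. They are unitary principal series, because $\varGamma$ has no exceptional eigenvalues [EGM, Ch. 7, Proposition 6.2]. Here $dV$ is counting measure.
* *Eisenstein $V$.* Here $p$ is even, and $\iota_V\varphi(\mathrm g)$ is the analytic continuation of $\sum_{\delta\in\varGamma_\infty\backslash\varGamma}\varphi(\delta\mathrm g)$, where $\varGamma_\infty$ is the upper triangular subgroup. The measure is $dV=d\nu/2\pi i$ on each line $\nu\in i\mathbb R$.

For $P,P'\in C_c^\infty(\varGamma\backslash G)$ of mean zero, Parseval's identity reads
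$$\langle P,P'\rangle=\int\sum_\varphi\langle P,\iota_V\varphi\rangle\langle\iota_V\varphi,P'\rangle\,dV,\tag{8}$$
where $\varphi$ runs over a $K$-finite orthonormal basis of $I(\mu_V)$. The Fourier coefficients with $n\ne0$ are
$$\int_{\mathbb C/\mathcal O}\iota_V\varphi(\mathrm n(x)\mathrm g)\psi(-nx)\,dx=c_V\frac{t_V(n)}{|n|}\,R(\mathrm g)W_\varphi(n).\tag{9}$$
For cuspidal $V$ we have $c_V\ne0$, and (9) extends by continuity to smooth $\varphi$.

The Hecke eigenvalues $t_V(n)$ are real, even in $n$, and trivially $O(|n|^2)$ uniformly in $V$. They satisfy $t_V(1)=1$ and
$$t_V(m)t_V(n)=\sum_{(\ell)\mid(m,n)}t_V(mn/\ell^2).\tag{10}$$
Put $d^*V=|c_V|^2dV$ and $H_V(s)=\frac14\sum_nt_V(n)[n]^{-s}$. For Eisenstein $V$,
$$c_V=\frac1{\zeta(1+2\mu)},\qquad t_V(n)=\frac14\sum_{ad=n}[a/d]^\mu,\qquad H_V(s)=\zeta(s+\mu)\zeta(s-\mu).\tag{11}$$

We also use the theorem of Dixmier and Malliavin [DM]: every function in $C_c^\infty(G)$ is a finite sum of convolutions of two such functions.

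### 2.4. The theorems

Let $g$ be entire and of rapid decay in every horizontal strip. For $z\in\mathbb C^4$ put
$$s_3=\tfrac12(z_1+z_2+z_3+z_4-1),\qquad s_j=s_3+1-z_j-z_3\quad(j=1,2).$$
Then $(s_1,s_2,s_3,z_3)$ are affine coordinates on $\mathbb C^4$. At $z^\circ=(\frac12,\frac12,\frac12,\frac12)$ every $s_j$ equals $\frac12$. Define
$$h(x)=\int_{\mathbb R}g(t)[1-x]^{it-z_3}\,dt,\qquad h(1)=0 .$$
Moving the line of integration up and down shows that $h$ is a Schwartz function on $\mathbb C$, holomorphic in $z_3$. Hence $\tilde h$ is holomorphic for $\operatorname{Re}w>0$, with rapid decay in vertical strips. It continues meromorphically, by Taylor expansion of $h$ at $0$.

For $|\operatorname{Re}\mu|<\sigma<\min_j\operatorname{Re}s_j$ set
$$\Lambda(\mu;z)=\frac1{4\pi}\int_{(\sigma)}\gamma(s_1-w)\,\gamma(s_2-w)\,\tilde h(s_3-w)\,\gamma_\mu(w)\,dw.\tag{12}$$
The main term is built from
$$D=\frac{\zeta(z_1+z_3)\zeta(z_1+z_4)\zeta(z_2+z_3)\zeta(z_2+z_4)}{4\zeta(z_1+z_2+z_3+z_4)}\int_{\mathbb R}g(t)\,dt,$$
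$$Q_1=\frac{\zeta(z_1+z_3-1)\zeta(z_2+z_4)\zeta(1+z_2-z_1)\zeta(1+z_4-z_3)}{4\zeta(2+z_2+z_4-z_1-z_3)}\,\tilde h(z_1+z_3-1),$$
$$E_j=\frac{\pi\Lambda(1-s_j;z)}{\zeta(3-2s_j)}\prod_{k\ne j}\zeta(s_k+s_j-1)\zeta(s_k-s_j+1).$$
Let $Q_2$ be $Q_1$ with $z_1$ and $z_2$ exchanged. The sum
$$\mathcal M=D+Q_1+Q_2+E_1+E_2+E_3$$
is meromorphic on the tube $\frac12<\operatorname{Re}s_1,\operatorname{Re}s_2,\operatorname{Re}s_3<1$.

**Theorem A.** *The function $\mathcal M$ extends holomorphically to a neighbourhood of $z^\circ$. Put*
$$M(g)=\mathcal M(z^\circ)+2\pi i\Big(\operatorname*{Res}_{t=i/2}-\operatorname*{Res}_{t=-i/2}\Big)\zeta(\tfrac12+it)^2\zeta(\tfrac12-it)^2g(t).$$
*Then, with absolute convergence,*
$$\begin{aligned}\int_{\mathbb R}|\zeta(\tfrac12+it)|^4g(t)\,dt=M(g)&+\sum_{V\ \mathrm{cuspidal}}|c_V|^2H_V(\tfrac12)^3\Lambda(\mu_V;z^\circ)\\&+\frac1{2\pi i}\sum_{p\in4\mathbb Z}\int_{i\mathbb R}\frac{|\zeta(\frac12+\mu)|^6}{|\zeta(1+2\mu)|^2}\Lambda(\mu;z^\circ)\,d\nu .\end{aligned}$$

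For the second theorem, let
$$S(m,n;c)=\sum_{\substack{a,d\bmod c\\ ad\equiv1\,(c)}}\psi\Big(\frac{ma+nd}c\Big),\qquad J^*_\nu(u)=\sum_{j\ge0}\frac{(-u^2/4)^j}{j!\,\Gamma(\nu+j+1)},$$
$$\mathcal J_{\nu,p}(u)=[u/2]^{2\mu}J^*_{\nu-p}(u)J^*_{\nu+p}(\bar u),\qquad \mathcal K_{\nu,p}=\frac{\mathcal J_{-\nu,-p}-\mathcal J_{\nu,p}}{\sin\pi\nu},$$
and put $\mathrm Kf(\mu)=\int\mathcal K_{\nu,p}(u)f(u)\,d^\times u$.

**Theorem B.** *Let $f\in C^6(\mathbb C^\times)$ be even, with $f(u)=O(|u|^{1+\varepsilon})$ near $0$ for some $\varepsilon>0$. Suppose that for some $0<\rho<\frac12$,*
$$\int|(u\partial_u)^af(u)|^2|u|^{b-2\rho}\,d^\times u<\infty$$
*for all integers $a,b\ge0$ with $a+b\le6$. Then for nonzero $m,n\in\mathcal O$, with absolute convergence,*
$$\sum_c\frac{S(m,n;c)}{|c|^2}f\Big(\frac{2\pi\sqrt{mn}}c\Big)=2\pi\int t_V(m)t_V(n)\,\mathrm Kf(\mu_V)\,d^*V .$$

Section 7 matches these statements with the notation of [BM].

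## 3. The Weyl element

**Lemma 1.** *For $W\in L^2(\mathbb C^\times)$, on the line $\operatorname{Re}w=0$,*
$$\widetilde{R(\omega)W}(w)=\gamma_\mu(\tfrac12+w)\,\tilde W(-w).$$

*Proof.* By (2),
$$\tilde W(w)=[-1]^{w-\mu}\gamma(\tfrac12+w-\mu)\,\tilde v(\tfrac12-w+\mu).$$
Replacing $w$ by $-w$ and using (1) gives $\tilde v(\frac12+w+\mu)=\gamma(\frac12+w+\mu)\tilde W(-w)$.

By (6), $R(\omega)v(x)=[x]^{-1-2\mu}v(-1/x)$. Its Mellin transform at $\frac12-w+\mu$ is $[-1]^{\mu-w}\tilde v(\frac12+w+\mu)$. Now apply the displayed formula to $R(\omega)v$. ∎

**Lemma 2.** *For cuspidal $V$, the function $H_V(s)$ is entire. For $s$ in a compact set it is polynomially bounded in $\langle\mu_V\rangle$.*

*Proof.* Fix a bump function $W$ near $1$ such that $\tilde W(s-\frac12)\ne0$ on the compact set. The corresponding $v$ is Schwartz, so $W=W_\varphi$ with $\varphi$ smooth. By Lemma 1, Mellin inversion and (1), the function $W'=R(\omega)W$ satisfies
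$$W'(y)\ll_\sigma\langle\mu\rangle^{4\sigma}[y]^{-\sigma}\qquad(\sigma\ge0).$$
Since $\omega\in\varGamma$ and $\omega\mathrm a(y)=\mathrm a(1/y)\omega$, formula (9) gives
$$c_V^{-1}\iota_V\varphi(\mathrm a(y))=\sum_n\frac{t_V(n)}{|n|}W(ny)=\sum_n\frac{t_V(n)}{|n|}W'(n/y).$$
The first sum vanishes for large $|y|$. The second is $O_\sigma(\langle\mu\rangle^{4\sigma}[y]^\sigma)$ for every $\sigma\ge2$. So the Mellin transform at $s-\frac12$ is entire and polynomially bounded. For $\operatorname{Re}s>2$ it equals $4H_V(s)\tilde W(s-\frac12)$. ∎

## 4. The sum formula in Mellin form

### 4.1. The transform

For $\kappa>0$, let $\mathcal F_\kappa$ consist of the smooth $F$ on $\mathbb C^\times$ such that
$$(y\partial_y)^j(\bar y\partial_{\bar y})^kF\ll[y]^\sigma\qquad\text{for all }j,k\ge0\text{ and all real }\sigma<\kappa.$$
Equivalently, $\tilde F(-w)$ is holomorphic for $\operatorname{Re}w<\kappa$ and decays rapidly in vertical strips there. Define
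$$F^\flat(\mu)=\int_{(\sigma)}\tilde F(-w)\gamma_\mu(w)\,dw,\qquad|\operatorname{Re}\mu|<\sigma<\kappa .$$
This is independent of $\sigma$, and it is even and holomorphic in $\mu$.

The operator $L=(y\partial_y)^2+\pi^2y$ preserves $\mathcal F_\kappa$. It sends $\tilde F(-w)$ to $(s+\frac q2)^2\tilde F(-w)+\pi^2\tilde F(e-w)$. By (1),
$$(s+\tfrac q2)^2\gamma_\mu(w)+\pi^2\gamma_\mu(w+e)=\tfrac14(\nu-p)^2\gamma_\mu(w).$$
Replacing $w$ by $w+e$ in the integral containing $\tilde F(e-w)$, we obtain
$$(LF)^\flat(\mu)=\tfrac14(\nu-p)^2F^\flat(\mu).\tag{13}$$
For $\operatorname{Re}\mu=0$ and fixed $0<\sigma\le\frac12$, the factor $\gamma_\mu(w)$ is uniformly bounded. So iterating (13) gives, for every $A$,
$$F^\flat(\mu)\ll_A\langle\mu\rangle^{-A}\qquad(\operatorname{Re}\mu=0).\tag{14}$$
This is uniform for $F$ in a bounded subset of $\mathcal F_\kappa$.

### 4.2. Two uses of Parseval's identity

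For $f\in C_c^\infty(G)$ and nonzero $m\in\mathcal O$, define
$$\Omega_f(\mathrm g,\mathrm g')=\sum_{\delta\in\varGamma}f(\mathrm g^{-1}\delta\mathrm g'),\qquad \overline{P_{f,m}(\mathrm g)}=\int_{\mathbb C/\mathcal O}\Omega_f(\mathrm n(x),\mathrm g)\psi(-mx)\,dx .$$
Then $P_{f,m}\in C_c^\infty(\varGamma\backslash G)$ has mean zero.

The operator $R(f)=\int f(\mathrm g)R(\mathrm g)\,d\mathrm g$ maps $I(\mu)$ continuously into its smooth vectors. Hence there is $\xi_{f,m}\in L^2(\mathbb C^\times)$, depending on $\mu$, with
$$R(f)W(m)=\langle W,\xi_{f,m}\rangle\qquad\text{for all }W.$$
Unfolding and (9) give
$$\langle\iota_V\varphi,P_{f,m}\rangle=c_Vt_V(m)|m|^{-1}\langle W_\varphi,\xi_{f,m}\rangle.$$
By (4), the functions $W_\varphi/\sqrt\pi$ arising from (8) form an orthonormal basis. Therefore
$$\langle P_{f_2,n},P_{f_1,m}\rangle=\frac\pi{|mn|}\int t_V(m)t_V(n)\langle\xi_{f_2,n},\xi_{f_1,m}\rangle\,d^*V.\tag{15}$$

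**Lemma 3.** *For $T\ge1$ we have $\int_{\langle\mu_V\rangle\le T}d^*V\ll T^4$.*

*Proof.* Fix $v\in C_c^\infty(\mathbb C)$ with $\hat v(-1)=1$. In every $I(\mu)$, the corresponding $W$ has $W(1)=1$ and $\|W\|=\|v\|_2$.

By (6), there is $\varepsilon>0$ such that $\|R(\mathrm g)v-v\|_1\le\frac12$ whenever $\langle\mu\rangle\le T$ and $\mathrm g$ is within $\varepsilon/T$ of the identity. For such $\mathrm g$ we have $|R(\mathrm g)W(1)-1|\le\frac12$.

Use the coordinates $\mathrm g=\mathrm n(u)\mathrm b$ with $\mathrm b$ lower triangular, and write $d\mathrm g=du\,d\mathrm b$. Take $f(\mathrm n(u)\mathrm b)=\alpha(u)\beta_T(\mathrm b)$. Here $\alpha\in C_c^\infty(\mathbb C)$ is fixed with $\hat\alpha(1)=1$, and $\beta_T\ge0$ is a bump of mass one within $\varepsilon/T$ of the identity. Since $\mathrm b$ ranges over four real dimensions, we can arrange $\|f\|_2^2\ll T^4$.

By (7), $|R(f)W(1)|\ge\frac12$. Hence $\|\xi_{f,1}\|\gg1$ whenever $\langle\mu\rangle\le T$.

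For $x$ in the unit square, the sum $\Omega_f(\mathrm n(x),\mathrm g)$ has boundedly many nonzero terms. Cauchy–Schwarz and unfolding give $\|P_{f,1}\|^2\ll\|f\|_2^2\ll T^4$. Now use (15) with $f_1=f_2=f$ and $m=n=1$. ∎

**Proposition 4.** *If $F\in\mathcal F_\kappa$ with $\kappa>1$, then*
$$\sum_c\frac{S(m,n;c)}{|c|^2}F\Big(\frac{mn}{c^2}\Big)=\frac1\pi\int t_V(m)t_V(n)F^\flat(\mu_V)\,d^*V.\tag{16}$$

*Proof.* Let $f=f_1*f_2^*$, where $f_2^*(\mathrm g)=\overline{f_2(\mathrm g^{-1})}$. Then $R(f)=R(f_1)R(f_2)^*$, so $\xi_{f,m}=R(f_2)\xi_{f_1,m}$. This is a continuous function whose value at $n$ is $\langle\xi_{f_1,m},\xi_{f_2,n}\rangle$. Composing the two kernels on the left of (15), we get
$$\iint_{(\mathbb C/\mathcal O)^2}\Omega_f(\mathrm n(x),\mathrm n(x'))\psi(nx'-mx)\,dx\,dx'=\frac\pi{|mn|}\int t_V(m)t_V(n)\overline{\xi_{f,m}(n)}\,d^*V.\tag{17}$$
By linearity and [DM], both (17) and the continuity of $\xi_{f,m}$ hold for all $f\in C_c^\infty(G)$.

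Suppose first that $F$ has compact support. Choose $\alpha,\beta\in C_c^\infty(\mathbb C)$ with $\hat\alpha(m)=\hat\beta(n)=1$. Let $f$ be supported on the big cell, with
$$f(\mathrm n(u)\mathrm a(y)\omega\mathrm n(u'))=\alpha(u)\,|y|F(mny)\,\beta(u').$$
Insert (5) on the left of (17) and unfold both integrals. The result is half the left side of (16), the half coming from the identification of $\pm\delta$.

For the right side, let $W\in C_c^\infty(\mathbb C^\times)$. By (4) and (7), and then Mellin–Plancherel and Lemma 1,
$$\begin{aligned}R(f)W(m)&=\frac{|mn|}{2\pi^2}\int\frac{F(ny)}{|ny|}\,R(\omega)(\hat\beta W)(y)\,d^\times y\\&=\frac{|mn|}{2\pi^2}\int\hat\beta(y)W(y)\int_{(0)}\tilde F(-\tfrac12-w)\gamma_\mu(\tfrac12+w)[n/y]^w\,dw\,d^\times y .\end{aligned}$$
This identifies the continuous function $\overline{\xi_{f,m}(y)}$. At $y=n$ it equals $|mn|F^\flat(\mu)/2\pi^2$, which proves (16).

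For general $F$, fix a smooth radial $\eta$ equal to $1$ on $|y|\le1$ and to $0$ on $|y|\ge2$. The functions $(\eta(y/X)-\eta(Xy))F(y)$ are bounded in $\mathcal F_\kappa$. Let $X\to\infty$. Dominated convergence applies on the left by $|S(m,n;c)|\le|c|^2$, and on the right by (14) and Lemma 3. ∎

### 4.3. Three indices

Put
$$S(r,n,m;c)=\sum_{\substack{a,d\bmod c\\ad\equiv m\,(c)}}\psi\Big(\frac{ra+nd}c\Big).$$
Sort the terms by $(\ell)=(a,c)$. The sum over $d$ vanishes unless $\ell$ divides both $m$ and $n$. Evaluating it gives the familiar identity of Selberg type
$$S(r,n,m;c)=\sum_{(\ell)\mid(m,n,c)}|\ell|^2S(r,mn/\ell^2;c/\ell).$$
So (16) and (10) yield
$$\sum_c\frac{S(r,n,m;c)}{|c|^2}F\Big(\frac{rnm}{c^2}\Big)=\frac1\pi\int t_V(r)t_V(n)t_V(m)F^\flat(\mu_V)\,d^*V.\tag{18}$$

## 5. Proof of Theorem A

For $\operatorname{Re}z_j>1$ let
$$\mathcal I(z)=\int_{\mathbb R}\zeta(z_1+it)\zeta(z_2+it)\zeta(z_3-it)\zeta(z_4-it)g(t)\,dt .$$

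**Step 1: continuation of $\mathcal I$.** Move the line far upwards. This crosses the poles $t=i(z_j-1)$ for $j=1,2$, and continues $\mathcal I$ meromorphically to $\mathbb C^4$. For $z$ near $z^\circ$ move the line back, crossing $t=i(1-z_j)$ for $j=3,4$.

The two sums of residues are integrals over fixed circles about $\mp i/2$. Hence $\mathcal I$ is holomorphic at $z^\circ$, and
$$\int_{\mathbb R}|\zeta(\tfrac12+it)|^4g(t)\,dt=\mathcal I(z^\circ)+2\pi i\Big(\operatorname*{Res}_{t=i/2}-\operatorname*{Res}_{t=-i/2}\Big)\zeta(\tfrac12+it)^2\zeta(\tfrac12-it)^2g(t).\tag{19}$$

**Step 2: expansion.** Take $z_1,z_2,z_3$ near $2$ with $z_1\ne z_2$, and take $\operatorname{Re}z_4$ large. Then
$$\mathcal I=4^{-4}\sum_{a,b,c,d}[a]^{-z_1}[d]^{-z_2}[b]^{-z_3}[c]^{-z_4}\int_{\mathbb R}g(t)[bc/ad]^{it}dt .$$
The terms with $ad=bc$ give $D$, by Ramanujan's Euler product identity.

In the other terms put $m=ad-bc$. The summand becomes
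$$[a]^{-z_1-z_3}[d]^{-z_2-z_3}[c]^{z_3-z_4}h(m/ad).$$
We replace $b$ by the condition $ad\equiv m\pmod c$. The restriction $b\ne0$ may be dropped because $h(1)=0$. With $w_j=z_j+z_3-\lambda$, Mellin inversion gives
$$\mathcal I-D=4^{-4}\sum_{c,m}[c]^{z_3-z_4}\int_{(2)}\tilde h(\lambda)[m]^{-\lambda}\sum_{\substack{a,d\bmod c\\ad\equiv m\,(c)}}Z_c(w_1,a)Z_c(w_2,d)\,d\lambda .$$

**Step 3: Poisson summation.** Move the line to $\operatorname{Re}\lambda=5$. All sums remain absolutely convergent because $\operatorname{Re}z_4$ is large. When $\operatorname{Re}z_2>\operatorname{Re}z_1$, the pole $w_1=1$ contributes
$$4^{-4}\tilde h(z_1+z_3-1)\sum_{c,d,m}\frac{\#\{a\bmod c:\ ad\equiv m\}}{[c]^{1+z_4-z_3}[d]^{1+z_2-z_1}[m]^{z_1+z_3-1}}.$$
The count is $|\ell|^2$ if $(\ell)=(c,d)$ divides $m$, and zero otherwise. Factor $\ell$ out of $c,d,m$. The sum over $(\ell)$ is $\zeta(z_2+z_4)$, and the sum over $m$ is $4\zeta(z_1+z_3-1)$. The sum over coprime $c,d$ is
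$$\frac{16\,\zeta(1+z_4-z_3)\zeta(1+z_2-z_1)}{\zeta(2+z_2+z_4-z_1-z_3)}.$$
So the contribution is $Q_1$. Analytic continuation removes the condition $\operatorname{Re}z_2>\operatorname{Re}z_1$. By symmetry, the pole $w_2=1$ contributes $Q_2$.

On the new line apply (3) to both factors and put $w=s_3-\lambda$. Then $1-w_j=s_j-w$, and the total power of $c$ is $[c]^{-1-2w}$. Thus
$$\mathcal I-D-Q_1-Q_2=4^{-4}\sum_{r,n,m}[r]^{-s_1}[n]^{-s_2}[m]^{-s_3}\sum_c\frac{S(r,n,m;c)}{|c|^2}F\Big(\frac{rnm}{c^2}\Big),$$
where
$$\tilde F(-w)=\gamma(s_1-w)\gamma(s_2-w)\tilde h(s_3-w).\tag{20}$$
Here $F\in\mathcal F_\kappa$ with $\kappa=\min_j\operatorname{Re}s_j$, and $F^\flat=4\pi\Lambda$. Apply (18) and sum over $r,n,m$, which is allowed by (14) and Lemma 3. We obtain
$$\mathcal I=D+Q_1+Q_2+\mathcal S,\qquad \mathcal S(z)=\int H_V(s_1)H_V(s_2)H_V(s_3)\Lambda(\mu_V;z)\,d^*V.\tag{21}$$

**Step 4: continuation of $\mathcal S$.** The bound (14) holds for $\Lambda$ locally uniformly on the tube where all $\operatorname{Re}s_j>0$. By Lemmas 2 and 3 and (11), the integral $\mathcal S$ converges absolutely and is holomorphic on each of the tubes
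$$U_+=\{\text{all }\operatorname{Re}s_j>1\},\qquad U_-=\{\text{all }\operatorname{Re}s_j\in(0,1)\}.$$
In particular, (21) holds on $U_+$.

Every part of $\mathcal S$ is holomorphic wherever all $\operatorname{Re}s_j>0$, except for the Eisenstein term with $p=0$. That term is the ordinary contour integral
$$\frac1{\pi i}\int_{i\mathbb R}\frac{\prod_{j=1}^3\zeta(s_j+\mu)\zeta(s_j-\mu)}{\zeta(1+2\mu)\zeta(1-2\mu)}\Lambda(\mu;z)\,d\mu .$$

Take the $s_j$ distinct and close to $1+i$, with $\operatorname{Re}s_j>1$. Bend the contour slightly to the left near $i$ and to the right near $-i$, meeting no zero of the denominator. The $s_j$ can now cross into $\operatorname{Re}s_j<1$.

Straightening the contour then picks up the poles $\mu=\pm(1-s_j)$. Since the integrand is even, each pair adds four times the residue at $\mu=1-s_j$. There $\zeta(s_j+\mu)$ has residue $\pi/4$, and $\zeta(s_j-\mu)$ cancels $\zeta(1-2\mu)$. The pair therefore adds $E_j$.

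By the identity theorem, $\mathcal I=\mathcal M+\mathcal S$ on the tube $\frac12<\operatorname{Re}s_j<1$. Both $\mathcal I$ and $\mathcal S$ are holomorphic at $z^\circ\in U_-$, so $\mathcal M$ extends holomorphically to $z^\circ$. Evaluating there and using (19) and (11) proves Theorem A. ∎

## 6. Proof of Theorem B

Now let $f\in C_c^\infty(\mathbb C^\times)$ be even, and put $F(y)=f(2\pi\sqrt y)$.

**Lemma 5.** *For $\operatorname{Re}\mu=0$ we have $F^\flat(\mu)=2\pi^2\,\mathrm Kf(\mu)$.*

*Proof.* By continuity we may assume $\nu\ne0$. Move the line in $F^\flat$ to $\operatorname{Re}w=\frac14-N$. The recurrence
$$\gamma(w-1)=\frac{\pi^2\gamma(w)}{(s-1+|q|/2)(1-s+|q|/2)}$$
gives $\gamma(w\pm\mu)\ll C^N/N!$ on that line. The $L^1$ norm of $\tilde F(-w)$ there is $O(C_F^N)$. So the integral tends to $0$ as $N\to\infty$.

The poles of $\gamma$ are at $-je-k\bar e$ with $j,k\ge0$, and the residues are $\pi(\pi i)^{j+k}/(j!\,k!)$. The reflection formula gives
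$$\gamma(2\mu-je-k\bar e)=\frac{\pi^{2-2\nu}(\pi i)^{j+k}}{\sin(\pi\nu)\,\Gamma(1-\nu+p+j)\,\Gamma(1-\nu-p+k)}.$$
Hence the poles $w=\mu-je-k\bar e$ contribute
$$\frac{\pi^2}{\sin\pi\nu}\int F(y)[\pi^2y]^{-\mu}\sum_{j,k\ge0}\frac{(-\pi^2y)^j(-\pi^2\bar y)^k}{j!\,k!\,\Gamma(1-\nu+p+j)\Gamma(1-\nu-p+k)}\,d^\times y .$$
The integrand is $F(y)\mathcal J_{-\nu,-p}(2\pi\sqrt y)$. The remaining poles give the same expression with $\mu$ replaced by $-\mu$. Finally, the substitution $u=2\pi\sqrt y$ turns $\int d^\times y$ into $2\int d^\times u$. ∎

Proposition 4 and Lemma 5 prove Theorem B for smooth $f$ of compact support. To pass to the limit, write $\theta=u\partial_u$ and $T=\langle\mu\rangle$, and put
$$\|f\|^2=\int|f|^2|u|^{-2\rho}d^\times u,\qquad \mathcal N(f)=\sum_{a+b\le6}\big\||u|^{b/2}\theta^af\big\|.$$

Take $\sigma=\rho/4$ in the definition of $F^\flat$. By (1),
$$|\gamma_\mu(w)|^2\ll(\langle w+\mu\rangle\langle w-\mu\rangle)^{\rho-2},$$
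which is integrable on this line. Cauchy–Schwarz and Plancherel give $\mathrm Kf(\mu)\ll_\mu\|f\|$. By duality, $\mathcal K_{\nu,p}\in L^2(|u|^{2\rho}d^\times u)$. So $\mathrm Kf$ converges absolutely whenever $\|f\|<\infty$, and it is continuous in this norm.

Separating the regions near $0$ and near $\pm\mu$ from the rest, we also find
$$\int_{(\sigma)}|\gamma_\mu(w)|^2\langle w\rangle^{-2}dw\ll T^{2\rho-4}\log 2T .$$
Since $\langle w\rangle\ll1+|s+q/2|$ on the line, Cauchy–Schwarz and Plancherel now give
$$\mathrm Kf(\mu)\ll T^{\rho-2}(\log2T)^{1/2}\big(\|f\|+\|\theta f\|\big).\tag{22}$$

For $T\ge2$, split $f=f_1+f_2$ with $f_1=\eta(u/T)f$. As $f_2$ is supported in $|u|\ge T$,
$$\|f_2\|+\|\theta f_2\|\ll T^{-5/2}\mathcal N(f).$$
For $f_1$ we use, as in [BM, §13], the Bessel operator $B=\theta^2+u^2$, which corresponds to $4L$. By (13), $\mathrm Kf_1\ll T^{-4}|\mathrm K(B^2f_1)|$.

Both $B^2f_1$ and $\theta B^2f_1$ are combinations, with bounded coefficients, of terms $u^{2j}\theta^af$ with $2j+a\le5$, restricted to $|u|\le2T$. In that range $|u|^{2j}\ll T^{3/2}(1+|u|^{(6-a)/2})$. So their norms are $O(T^{3/2}\mathcal N(f))$. Applying (22) to $f_2$ and to $B^2f_1$, we conclude that
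$$\mathrm Kf(\mu)\ll T^{\rho-9/2}(\log2T)^{1/2}\,\mathcal N(f).\tag{23}$$
For $T<2$ this follows from (22) directly. Since $\rho<\frac12$, Lemma 3 shows that the right side of (23) is integrable against $d^*V$.

Finally, let $f$ be as in Theorem B. Radial cutoffs and mollification on the group $\mathbb C^\times$ give even $f^{(k)}\in C_c^\infty(\mathbb C^\times)$ with $\mathcal N(f^{(k)}-f)\to0$ and $f^{(k)}\to f$ pointwise. They also satisfy $f^{(k)}(u)\ll|u|^{1+\varepsilon}$ on bounded sets, uniformly in $k$.

The spectral sides converge by (23). The Kloosterman sides converge by dominated convergence and Weil's bound $S(m,n;c)\ll_{m,n,\varepsilon}|c|^{1+\varepsilon/2}$ [BMi, Theorem 10]. This is our only use of that bound. ∎

## 7. Comparison with the notation of [BM]

Our $c_V$ is their $c_V(1)$, and their $\zeta_{\mathrm F}(s,p)$ is $\zeta((s,-4p))$. By (11), Theorem B is their formula (13.1).

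Their functions (2.8) and (2.9) are
$$g^*(u;z_1,z_3)=[u]^{-z_1-z_3}h(-1/u),\qquad \tilde g_q(s;z_1,z_3)=\frac{(-1)^q}{2\pi}\tilde h\big((z_1+z_3-s,q)\big).$$
Substituting $w=(s+s_1-1,-q)$ in the inverse Mellin transform of (20) gives
$$F(y)=\frac{\pi^{2(z_3-z_4)}}{\pi i}\,[g](2\pi\sqrt y),$$
with $[g]$ as in their (2.32). Lemma 5 extends to $\mathcal F_\kappa$ by truncation. Hence
$$\Lambda(\mu;z)=\frac{\pi^{2(z_3-z_4)}}{2i}\Phi_p(\nu),$$
with $\Phi_p$ as in their (14.1). In particular, $\Lambda(\mu;z^\circ)$ is their $\Lambda_{\nu,p}(g)$.

The sum $D+Q_1+Q_2$ is their (14.24), and the $E_j$ are the contributions of the poles of their (14.27). Thus $M(g)$ is their $M_{\mathrm F}(g)$, and Theorem A is their formula (14.38).

One printed constant differs. The last three terms of (14.36) in the arXiv version have the coefficient $i/4$, whereas the residue computation in Step 4 gives $-i/2$. This does not affect their definition of the main term by residues.
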